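\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Nnc}{N_{\mathrm{nc}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rationality of all Ein components]{Rationality of all Ein moduli
components of stable rank 2 vector bundles on $\mathbb{P}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized null correlation bundles on $\PP$ fill dense open subsets of
certain components, the Ein components, of the moduli spaces of stable rank 2
bundles. Kytmanov, Tikhomirov and Tikhomirov proved that these components are
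stably rational, and that in a certain range of parameters they are rational
and contain a dense open fine moduli space. We give a short proof of this
theorem, which also removes the restriction on the parameters. A generalized
null correlation bundle is determined by a complete intersection ideal and a
skew-symmetric $4\times4$ matrix, taken modulo the ideal and up to a scalar.
Passing to remainders modulo the ideal gives a normal form whose coefficients
are independent coordinates on the moduli space. Hence every Ein component is
rational. Moreover, its whole locus of generalized null correlation bundles
is a fine moduli space.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $M(e,n)$ denote the Gieseker--Maruyama moduli scheme of stable rank 2
vector bundles on $\PP$ with $c_1=e\in\{-1,0\}$ and $c_2=n>0$. This scheme is
in general reducible, and one would like to know which of its components are
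rational.

The first answers concerned small $n$: see \cite{H-vb}, \cite{ES}, \cite{Ch}
for $e=0$ and \cite{HS}, \cite{BM} for $e=-1$. An infinite series of
unirational components $Q_k\subset M(0,2k+1)$ came out of the work of
W.~Barth and K.~Hulek \cite{BH} in 1978 and of G.~Ellingsrud and
S.~A.~Str\o mme \cite{ES} in 1981. In 1984 and 1987 V.~K.~Vedernikov
\cite{V1}, \cite{V2} introduced four series of families and studied their
rationality. These series and the $Q_k$ are all special cases of the
following construction of A.~P.~Rao \cite{Rao} and L.~Ein \cite{Ein}.

Fix integers
\begin{equation}\label{eq:range}
e\in\{-1,0\},\qquad b\ge a\ge0,\qquad c>a+b.
\end{equation}
A \emph{generalized null correlation bundle} is a rank 2 vector bundle which
is the cohomology of a monad
\begin{equation}\label{eq:ein}
0\to\calo(e-c)\to\calo(b)\oplus\calo(a)\oplus\calo(e-a)\oplus\calo(e-b)
\to\calo(c)\to0.
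\end{equation}
Such bundles exist and are stable \cite[Prop.~3.1]{Rao}. Their classes form
a subset $\Nnc$ of $M(e,n)$, where $n=c^2-a^2-b^2-e(c-a-b)$. Ein's theorem
\cite[Section~3]{Ein} says that \emph{$\Nnc$ is a smooth irreducible open
subscheme of $M(e,n)$}. Its closure $\overline N(e,a,b,c)$ is called an
\emph{Ein component}.

In 2017 A.~A.~Kytmanov, A.~S.~Tikhomirov and S.~A.~Tikhomirov
\cite[Theorem~8.1]{KTT} proved that every Ein component is stably rational,
and that for
\begin{equation}\label{eq:old}
c>2a+b-e,\qquad b>a,\qquad (e,a)\ne(0,0)
\end{equation}
it is rational and a certain dense open subset $N\subset\Nnc$ is a fine
moduli space. They pass from bundles to reflexive sheaves by elementary
transformations along surfaces, from these to curves by the Serre
construction, and then compare two towers of projective fibrations.

The purpose of this paper is to prove that result directly from the monad.
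The proof has no case distinctions and does not use \eqref{eq:old}. It shows
that \emph{for all parameters \eqref{eq:range} the component
$\overline N(e,a,b,c)$ is rational and the whole of $\Nnc$ is a fine moduli
space} (Theorem~\ref{thm:main}).

The earlier work closest to our method is that of Rao, who constructed
rational families of these bundles with a prescribed module $H^1_*(E)$
\cite[Prop.~3.1 and Remark~3.2]{Rao}. It is suggested in
\cite[Remark~8.5]{KTT} that those families might offer another route to
rationality, and we take up this suggestion. The description of $H^1_*(E)$ by
a Koszul complex is known \cite[Prop.~1.1]{Ein}, and so is the lifting of
isomorphisms of bundles to their monads \cite{BH}. For the general relation
between monads and cohomology modules see \cite{Rao} and \cite{D}. What we
add is Lemma~\ref{lem:orbit}, by which isomorphism of two bundles with the
same module becomes a linear condition, and the normal form deduced from it.

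The paper is arranged as follows. Section~\ref{s:iso} classifies generalized
null correlation bundles up to isomorphism. Section~\ref{s:family} constructs
a family of bundles in normal form. The main theorem is proved in
Section~\ref{s:main}, where we also compare it with \cite{KTT} clause by
clause and explain how the normal form recovers Ein's theorem.
Section~\ref{s:small} makes the coordinates explicit and lists the Ein
components with $n\le8$.

\vspace{2mm}
\noindent\textbf{Conventions and notation.}
\begin{itemize}
\item The ground field $\kk$ is algebraically closed of characteristic 0.
\item $S=\kk[x_1,x_2,x_3,x_4]$, $\PP=\operatorname{Proj}S$,
$\calo=\calo_{\PP}$, and $H^1_*(E)=\bigoplus_mH^1(E(m))$.
\item For a graded $S$-module $A$, we write $A_m$ for its part of degree $m$
and $\widetilde A$ for the associated sheaf. Homomorphisms of graded modules
preserve degrees.
\item $P(\Omega)$ is the space of lines in a vector space $\Omega$.
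\item We put $(d_1,d_2,d_3,d_4)=(c-b,\ c-a,\ c+a-e,\ c+b-e)$ and $d=2c-e$.
These numbers are positive, and
\begin{equation}\label{eq:sym}
d_1+d_4=d_2+d_3=d.
\end{equation}
\item $F$ is the free graded $S$-module with basis $u_1,\dots,u_4$, where
$\deg u_i=d_i$.
\end{itemize}

\section{Isomorphism classes of generalized null correlation bundles}
\label{s:iso}

In this section we encode a monad \eqref{eq:ein} by a pair $(f,\omega)$ and
decide when two pairs give isomorphic bundles (Theorem~\ref{thm:iso}).

A quadruple $f=(f_1,\dots,f_4)\in\prod S_{d_i}$ generates an ideal $I=I_f$
and defines a Koszul complex
\[
\cdots\to\Lambda^3F\xrightarrow{\partial_f}\Lambda^2F
\xrightarrow{\partial_f}F\xrightarrow{\mu_f}S,\qquad
\mu_f(u_i)=f_i,\quad\partial_f(u_i\wedge u_j)=f_iu_j-f_ju_i.
\]
Suppose that $f$ is \emph{base point free}, that is, the $f_i$ have no common
zero in $\PP$. Then they form a regular sequence, and the complex is a
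resolution of $S/I$ by matrices with entries in $I$. Put $Z=\ker\mu_f$. We
shall use three consequences.
\begin{itemize}
\item[(K1)] The algebra $S/I$ is finite-dimensional, with Hilbert series
$\prod_i(1-q^{d_i})/(1-q)^4$ independent of $f$. Hence any base point free
quadruple of elements of $I$ of degrees $d_1,\dots,d_4$ generates $I$.
\item[(K2)] We have $Z=\partial_f(\Lambda^2F)\subset IF$. The kernel
$\partial_f(\Lambda^3F)$ of $\Lambda^2F\to Z$ lies in $I\Lambda^2F$, so
$\partial_f$ induces an isomorphism $\Lambda^2F/I\Lambda^2F\simeq Z/IZ$.
\item[(K3)] The endomorphisms $g$ of $F$ with $\mu_fg=\mu_f$ are the maps
$1+h$ with $h\colon F\to Z$. The determinant of such a map is a constant
congruent to $1$ modulo $I$. So these maps are invertible and form a group
$G_f$.
\end{itemize}

After a twist by $\calo(-c)$, the monad \eqref{eq:ein} reads
\begin{equation}\label{eq:monad}
0\to\calo(-d)\xrightarrow{\lambda}\widetilde F\xrightarrow{\mu_f}\calo\to0,
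\end{equation}
where $f$ is base point free and $\lambda\in Z_d$ vanishes nowhere on $\PP$.
By (K2), $\lambda=\partial_f\omega$ for some $\omega\in(\Lambda^2F)_d$. We
therefore set
\[
\calm=\Bigl\{(f,\omega)\in\prod S_{d_i}\times(\Lambda^2F)_d\ \Big|\
f\text{ is base point free, }\partial_f\omega\text{ vanishes nowhere}\Bigr\}
\]
and write $E(f,\omega)$ for the generalized null correlation bundle given by
$(f,\omega)\in\calm$. The set $\calm$ is open in a vector space, hence
irreducible, and $\Nnc$ is the image of the modular morphism
\[
\rho\colon\calm\to M(e,n),\qquad(f,\omega)\mapsto[E(f,\omega)].
\]
For $E=E(f,\omega)$ and $K=\widetilde Z$, the monad breaks into exact
sequences
\begin{equation}\label{eq:display}
0\to K\to\widetilde F\to\calo\to0,\qquad
0\to\calo(-d)\xrightarrow{\lambda}K\to E(-c)\to0.
\end{equation}

The main point of the proof is that the $G_f$-orbit of $\lambda$ is a coset
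of a linear subspace which does not depend on $\lambda$.

\begin{lemma}\label{lem:orbit}
If $(f,\omega)\in\calm$ and $\lambda=\partial_f\omega$, then
$G_f\cdot\lambda=\lambda+(IZ)_d$.
\end{lemma}

\begin{proof}
Write $\lambda=\sum\lambda_iu_i$. The forms $\lambda_i$ lie in $I$ by (K2)
and have no common zero. By \eqref{eq:sym}, their degrees $d-d_i$ are
$d_4,d_3,d_2,d_1$. So they generate $I$, by (K1). An element $1+h\in G_f$ is
given by an arbitrary choice of $z_i=h(u_i)\in Z_{d_i}$, and it sends
$\lambda$ to $\lambda+\sum\lambda_iz_i$. As the $\lambda_i$ generate $I$, the
sums $\sum\lambda_iz_i$ are exactly the elements of $(IZ)_d$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $(f,\omega)\in\calm$, $E=E(f,\omega)$ and $I=I_f$.

(i) $H^1_*(E(-c))\simeq S/I$. In particular, $h^1(E(-c))=1$, and $E$
determines $I$ as the annihilator of $H^1_*(E)$.

(ii) If $f'\in\prod S_{d_i}$ also generates $I$, then there is $\omega'$ with
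$(f',\omega')\in\calm$ and $E(f',\omega')\simeq E$.

(iii) For $\omega'\in(\Lambda^2F)_d$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $(f,\omega')\in\calm$ and $E(f,\omega')\simeq E$;
\item[(b)] $t\omega'-\omega\in I\Lambda^2F$ for some $t\in\kk^*$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Line bundles on $\PP$ have no $H^1$ or $H^2$. So \eqref{eq:display} gives
$H^1_*(E(-c))\simeq H^1_*(K)\simeq S/\mu_f(F)$.

(ii) Since $F$ is free, it has endomorphisms $g,g'$ with $\mu_{f'}g=\mu_f$
and $\mu_fg'=\mu_{f'}$. Then $g'g\in G_f$, so $g$ is invertible. It carries
the monad $(\lambda,\mu_f)$ to the monad $(g\lambda,\mu_{f'})$, and
$g\lambda=\partial_{f'}\omega'$ for some $\omega'$ by (K2).

(iii) Put $\lambda'=\partial_f\omega'$. By (K2), condition (b) means that
$t\lambda'\in\lambda+(IZ)_d$ for some $t\in\kk^*$. By Lemma~\ref{lem:orbit},
this is equivalent to
\begin{equation}\label{eq:orbit}
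t\lambda'=g\lambda\quad\text{for some }t\in\kk^*,\ g\in G_f.
\end{equation}
If \eqref{eq:orbit} holds, then $\lambda'$ vanishes nowhere and $(t,g,1)$ is
an isomorphism of monads, which gives (a).

Conversely, let $\varphi\colon E\to E(f,\omega')$ be an isomorphism. The
first sequence in \eqref{eq:display} shows that $\Ext^1(K,\calo(-d))=0$, so
$\varphi$ lifts to an endomorphism of $K$. Since
$\Ext^1(\calo,\widetilde F)=0$, this extends to an endomorphism $g$ of
$\widetilde F$. Thus $g\lambda=t\lambda'$ and $\mu_fg=s\mu_f$ for some
$t,s\in\kk$. The scalar $s$ is the map induced by $\varphi$ on
$H^1(E(-c))=\kk$. It is therefore nonzero, and after rescaling $\varphi$ we
may assume $s=1$. Then $g\in G_f$, so $g\lambda\ne0$ and $t\ne0$. This is
\eqref{eq:orbit}.
\end{proof}

\section{Family $\mathbf E$ of bundles in normal form}\label{s:family}

In this section we single out one pair $(f,[\omega])$ for each bundle close
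to a given one. For the ideal we use the standard device behind the affine
charts of Grassmannians and Hilbert schemes: we fix a complement.

Take any point $(f^0,\omega^0)\in\calm$, put $E^0=E(f^0,\omega^0)$, and
choose a graded vector subspace $R\subset S$ with $S=I_{f^0}\oplus R$. For a
base point free $f$ consider the condition
\begin{equation}\label{eq:compl}
S=I_f\oplus R.
\end{equation}
By (K1), it says that the map $F_m\oplus R_m\to S_m$,
$(v,r)\mapsto\mu_f(v)+r$, is onto for the finitely many $m$ with $R_m\ne0$.
Hence it is an open condition on $f$. Where it holds, the projection
$S_m\to(I_f)_m\subset S_m$ along $R_m$ depends regularly on $f$, by Cramer's
rule.

Define an affine space and a vector space by
\[
\mathbb A=\prod_{i=1}^4\bigl(f_i^0+R_{d_i}\bigr),\qquad
\Omega=\bigoplus_{i<j}R_{d-d_i-d_j}\,u_i\wedge u_j\subset(\Lambda^2F)_d.
\]
Applying \eqref{eq:compl} to each coefficient gives
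\begin{equation}\label{eq:compl2}
(\Lambda^2F)_d=(I_f\Lambda^2F)_d\oplus\Omega.
\end{equation}
The base of our family is the open subset
\begin{equation}\label{eq:U}
U=\bigl\{(f,[\omega])\in\mathbb A\times P(\Omega)\ \big|\
(f,\omega)\in\calm,\ S=I_f\oplus R\bigr\}
\end{equation}
of $\mathbb A\times P(\Omega)$. Let $\calo_U(-1)$ be the pull-back to $U$ of
the tautological line bundle of $P(\Omega)$. On $\PP\times U$ there is a
monad
\begin{equation}\label{eq:family}
0\to\calo(-d)\boxtimes\calo_U(-1)\xrightarrow{\partial_f\omega}
\widetilde F\boxtimes\calo_U\xrightarrow{\mu_f}\calo\boxtimes\calo_U\to0.
\end{equation}
Its cohomology, twisted by $\calo(c)$, is a vector bundle $\mathbf E$ whose
restriction over $(f,[\omega])$ is $E(f,\omega)$.

\begin{theorem}\label{thm:normal}
The modular morphism $\iota\colon U\to M(e,n)$ of the family $\mathbf E$ is
injective. Its image is a dense subset of $\Nnc$ containing $[E^0]$.
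\end{theorem}

\begin{proof}
Suppose that two points $(f,[\omega])$ and $(f',[\omega'])$ of $U$ give
isomorphic bundles. By Theorem~\ref{thm:iso}(i), $I_f=I_{f'}$, and so
$f_i-f_i'\in I_f\cap R=0$. By Theorem~\ref{thm:iso}(iii) and
\eqref{eq:compl2}, we then have $t\omega'-\omega\in I_f\Lambda^2F\cap\Omega=0$
for some $t\in\kk^*$. Hence $\iota$ is injective.

Next, for $(f,\omega)\in\calm$ satisfying \eqref{eq:compl}, let $f_i'$ be the
projection of $f_i^0$ to $I_f$ along $R$. The quadruple $f'$ lies in
$\mathbb A$, depends regularly on $f$, and equals $f^0$ when $f=f^0$. So the
pairs for which $f'$ is defined and base point free form an open
neighbourhood $\calm'$ of $(f^0,\omega^0)$ in $\calm$.

Let $(f,\omega)\in\calm'$. Then $I_{f'}=I_f$ by (K1), and
Theorem~\ref{thm:iso}(ii) gives $E(f,\omega)\simeq E(f',\omega')$ for some
$\omega'$. By Theorem~\ref{thm:iso}(iii) we may replace $\omega'$ by its
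$\Omega$-component in \eqref{eq:compl2}, and then $(f',[\omega'])\in U$.
Thus $\rho(\calm')\subset\iota(U)$. The set $\rho(\calm')$ contains $[E^0]$,
and it is dense in $\Nnc=\rho(\calm)$ because $\calm$ is irreducible.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We can now state and prove the result announced in the Introduction.

\begin{theorem}\label{thm:main}
Let $e\in\{-1,0\}$, $b\ge a\ge0$ and $c>a+b$.

(i) For every $[E^0]\in\Nnc$, the morphism $\iota$ maps the open subset
$U\subset\mathbb A\times P(\Omega)$ of \eqref{eq:U} isomorphically onto an
open neighbourhood of $[E^0]$ in $\Nnc$.

(ii) The Ein component $\overline N(e,a,b,c)$ is rational.

(iii) The scheme $\Nnc$, and hence each of its open subsets, is a fine moduli
space. Over $\iota(U)$, a universal family is the bundle $\mathbf E$ defined
by the monad \eqref{eq:family}.
\end{theorem}

\begin{proof}
(i), (ii) By Theorem~\ref{thm:normal}, $\iota\colon U\to\Nnc$ is an injective
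dominant morphism of irreducible varieties. In characteristic 0 such a
morphism is birational. As $U$ is rational, this proves (ii). Since $\Nnc$ is
smooth, Zariski's main theorem shows that $\iota$ is an open embedding.

(iii) We use the standard descent criterion
\cite[Cor.~4.3.5 and Prop.~4.6.2]{HL}, which reads as follows over an open
subscheme $B$ of a moduli scheme of stable sheaves on $\PP$. The preimage $Y$
of $B$ in the Quot scheme from which the moduli scheme is constructed is a
principal $PGL_r$-bundle over $B$. The universal quotient sheaf $\mathbb E$
on $\PP\times Y$ is $GL_r$-linearized, and scalars act on it with weight 1.
If $Y$ has a $GL_r$-linearized line bundle $L$ of weight 1, then
$\mathbb E\otimes p^*L^{-1}$ descends to a universal family on $\PP\times B$.
Here $p\colon\PP\times Y\to Y$ is the projection.

Take $B=\Nnc$. Then $Y$ is smooth, and $h^1(E(-c))=1$ at all of its points by
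Theorem~\ref{thm:iso}(i). By Grauert's theorem \cite[III, Cor.~12.9]{H},
$L=R^1p_*\mathbb E(-c)$ is a line bundle. It inherits from $\mathbb E$ a
linearization of weight 1, so $\Nnc$ has a universal family. Its pull-back by
$\iota$ differs from $\mathbf E$ only by a line bundle from $U$. By (i),
$\mathbf E$ is therefore universal over $\iota(U)$.
\end{proof}

Taking $a=b=0$ and letting $c$ grow, and using the identifications in
\cite[Section~1 and Remark~8.4]{KTT}, we obtain the following.

\begin{corollary}
For each $e\in\{-1,0\}$, infinitely many of the schemes $M(e,n)$ have a
rational component. The components $Q_k$ and all four series of Vedernikov's
families are rational.
\end{corollary}

This includes the series $V_1(k,l)$, corresponding to $e=a=0<b$, whose
rationality is left as an open problem in \cite[Remark~8.4]{KTT}. We end the
section with two remarks, neither of which is needed for the proof above.

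\begin{remark}
Theorem~\ref{thm:main} contains all the assertions of
\cite[Theorem~8.1]{KTT} on rationality, stable rationality and fineness. That
theorem also has clauses about the auxiliary fibrations $W\to X\to N$ and the
auxiliary variety $V$ of its proof.

The family over $W$ in its part (ii) is obtained by pulling back our
universal family. Its part (iii) states that, under \eqref{eq:old}, the fibre
dimension $\tau$ of $X\to N$ is zero and $W\simeq X\simeq N$. This can be read
off from Section~\ref{s:iso}. The fibre of $X$ over $[E]$ consists of smooth
surfaces $\Sigma$ of degree $d_1$ with $H^0(E(-b)|_\Sigma)\ne0$. This means
that the equation of $\Sigma$ annihilates $H^1(E(-c))$, that is, lies in
$I_{d_1}$. A fibre of $W\to X$ consists of lines in
$H^0(E(c-a-b))=(Z/S\lambda)_{d_1+d_2}$. If $b>a$ and $(e,a)\ne(0,0)$, then
$d_1<d_2<d_3$, and both of these vector spaces have dimension one.

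Its part (i), the isomorphism $W\simeq V$, is the intermediate step which
Theorem~\ref{thm:main}(i) replaces, and we do not reprove it. Outside the
range \eqref{eq:old} it appears to need a correction: for
$(e,a,b,c)=(0,1,2,4)$ the formula for $\tau$ derived from it in \cite{KTT}
gives $\tau=1$, whereas we have just seen that $\tau=0$.
\end{remark}

\begin{remark}
Sections~\ref{s:iso} and~\ref{s:family} do not use Ein's theorem, and they
recover it by a tangent space count like his. Let $E=E(f,\omega)$. From
\eqref{eq:display} we get exact sequences
\begin{gather*}
0\to(\Sym^2K)(d)\to(\Sym^2\widetilde F)(d)\to\widetilde F(d)\to0,\\
0\to K\to(\Sym^2K)(d)\to\mathcal{E}nd_0E\to0,
\end{gather*}
where $\mathcal{E}nd_0E$ is the bundle of traceless endomorphisms. It has no
sections, as $E$ is stable. Also $h^0(K)=h^2(K)=0$ and $h^1(K)=1$. Hence the
tangent space to $M(e,n)$ at $[E]$ has dimension
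\[
h^1(\mathcal{E}nd_0E)=\dim F_d-\dim(\Sym^2F)_d-1.
\]
On the other hand, $\dim U=\sum\dim(S/I)_{d_i}+\dim(Z/IZ)_d-1$ by (K2). Using
\eqref{eq:sym} and $(\Lambda^3F)_d=0$, we find
\begin{align*}
\textstyle\sum\dim(S/I)_{d_i}
 &=\dim F_d-\dim(F\otimes F)_d+\textstyle\sum\dim Z_{d_i},\\
\dim(Z/IZ)_d&\ge\dim(\Lambda^2F)_d-\textstyle\sum\dim Z_{d_i}.
\end{align*}
So $\dim U\ge h^1(\mathcal{E}nd_0E)$. By Theorem~\ref{thm:normal}, $M(e,n)$
is then smooth of dimension $\dim U$ at every point of the irreducible set
$\Nnc$. By Zariski's main theorem the sets $\iota(U)$ are open in $M(e,n)$,
and so is their union $\Nnc$.
\end{remark}

\section{Coordinates on Ein components for small $n$}\label{s:small}

In this section we specialize the normal form. For all parameters
\eqref{eq:range} one may take
\[
f^0=(x_1^{d_1},x_2^{d_2},x_3^{d_3},x_4^{d_4}),\qquad
\omega^0=u_1\wedge u_4+u_2\wedge u_3,
\]
and let $R$ be spanned by the monomials divisible by no $x_i^{d_i}$. By
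Theorem~\ref{thm:normal}, a general bundle in $\overline N(e,a,b,c)$ is then
$E(f,\omega)$ for a unique pair of the form
\[
f_i=x_i^{d_i}+r_i,\qquad\omega=\sum_{i<j}\omega_{ij}\,u_i\wedge u_j,
\]
with $r_i\in R_{d_i}$, $\omega_{ij}\in R_{d-d_i-d_j}$ and $\omega_{14}=1$.
The coefficients of the $r_i$ and of the other five $\omega_{ij}$ are
algebraically independent generators of the function field of the component.
For example, if $(e,a,b,c)=(0,0,0,1)$, then $R=\kk$ and $\mathbb A$ is a
point. In this case $U$ is the space of nondegenerate skew forms in
$\mathbb P^5$, which is the classical description of $M(0,1)$.

The table lists the Ein components with $n\le8$. The dimensions are computed
from the Hilbert series in (K1) and agree with those in
\cite[Section~9]{KTT}. An asterisk marks the components recorded there only
as stably rational.
\[
\begin{array}{r|c|l|c|l|c}
e&n&(a,b,c)&(d_1,d_2,d_3,d_4)&\mathbb A\times P(\Omega)&\text{dimension}\\
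\hline
0&1&(0,0,1)&(1,1,1,1)&\mathbb P^5&5\\
0&3&(0,1,2)&(1,2,2,3)&\mathbb A^{14}\times\mathbb P^7&21\\
0&4&(0,0,2)&(2,2,2,2)&\mathbb A^{24}\times\mathbb P^5&29\\
0&5&(0,2,3)^*&(1,3,3,5)&\mathbb A^{27}\times\mathbb P^{13}&40\\
0&7&(0,3,4)^*&(1,4,4,7)&\mathbb A^{44}\times\mathbb P^{21}&65\\
0&7&(1,1,3)^*&(2,2,4,4)&\mathbb A^{44}\times\mathbb P^{11}&55\\
0&8&(0,1,3)^*&(2,3,3,4)&\mathbb A^{53}\times\mathbb P^9&62\\
\hline
-1&6&(0,0,2)&(2,2,3,3)&\mathbb A^{36}\times\mathbb P^7&43\\
-1&6&(0,2,3)^*&(1,3,4,6)&\mathbb A^{34}\times\mathbb P^{16}&50\\
-1&8&(0,3,4)^*&(1,4,5,8)&\mathbb A^{53}\times\mathbb P^{25}&78\\
-1&8&(1,1,3)^*&(2,2,5,5)&\mathbb A^{52}\times\mathbb P^{15}&67
\end{array}
\]
To these one must add two components with $e=-1$ and $n\le4$, known from
\cite{HS} and \cite{BM}. They are $\overline N(-1,0,0,1)\subset M(-1,2)$,
birational to $\mathbb A^{6}\times\mathbb P^5$, and
$\overline N(-1,0,1,2)\subset M(-1,4)$, birational to
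$\mathbb A^{19}\times\mathbb P^9$.

\end{document}
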